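# The Optimal Readout Scheme for Histogramming Instruments

Claude

*Autonomous unpublished manuscript*

*The ISIS control system of Akeroyd, Campbell and Moreton-Smith [1] shortened the gap between neutron scattering runs by unloading the data acquisition electronics (DAE) at 23 MB/s. A 500 MB histogram still takes about 22 seconds at that speed. Later systems avoid the gap by duplicating the memory, or by sending every event over a faster link.*

*This paper determines the best that any lossless readout can do. For an arbitrary schedule of count rates, link speeds and run boundaries, one recursion gives both the least data that the DAE must hold and the earliest time at which each run can reach the host. A new scheme, called trimming, meets both limits at once with logarithmic overheads and no advance knowledge of the schedule.*

*For large histograms and long runs the answer has a closed form. If the link carries $R$ bits per event, put $x=1/(2^R-1)$. Continuous collection needs $Rx+\log_2(1+x)$ bits of memory per bin. Changing runs with no dead time needs a further $\log_2(1+x)$. Randomisation does not lower these limits.*

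*With the link and histogram size of [1], and 50 million events per second, the scheme has no dead time, holds under 9 MB of data between frames and delivers each run within 0.32 seconds of its end. No scheme can manage arbitrarily long runs with 8 MB. These figures are calculated and exclude the code tables, which are shown separately to be asymptotically negligible. No hardware has been built.*

## Contents

- The Existing Readout Schemes
- The Need for a New Scheme
- Choices
- Components of the New Scheme
- Limits on Any Scheme
- Run Turnaround
- Future Developments
- References
- Figures

## The Existing Readout Schemes

Each event falls into one of $K\ge2$ bins, labelled by detector and time of flight. The host needs the exact count in every bin for every run. All logarithms below are to base 2.

In [1] the DAE accumulates the histogram and is unloaded when the run ends. ISIS has since added event mode collection [2], streaming based on Kafka [3] and the IBEX control system [4]. Histogramming in the electronics remains in use where event data would be too large [5]. The main alternatives to stopping and reading are:

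- **Double buffering.** One set of counters fills while another is read, as in Medipix3 [6]. This doubles the memory and leaves the delivery delay unchanged.
- **Event mode.** Almost no memory is needed, but an event address costs at least $\log K$ bits.
- **Batch compression.** Events are accumulated and each batch is compressed [7]. The order of the events need not be sent [8], so in the worst case the best code is the rank of the batch among all histograms with the same total [9].
- **Short counters.** Network routers keep small counters and pass their contents or overflows to a larger memory [10, 11]. With $m$ bit counters, sending an address at each overflow costs $2^{-m}\log K$ bits per event.

## The Need for a New Scheme

These designs give particular compromises between memory, link speed and dead time. They do not say which compromises are possible. It will turn out that at equal memory even the last two can use an arbitrarily large multiple of the necessary link speed.

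The closest theory known to me is that of Ahlswede, Ye and Zhang [12], who ask how far a finite reordering buffer can reduce the number of possible output sequences. Here the encoder is arbitrary, its memory is counted in bits and there are run boundaries. Gagie [13] trades memory against compression when the order must be kept. Ye and Fan [14] use coverings for the one-shot approximate aggregation of sparse histograms. The lower bounds below follow the pattern used for control over limited channels [15], in which disturbances enlarge the receiver's uncertainty and each transmitted bit can at best halve it.

The new result is a lower bound and a scheme that match at every frame of every schedule.

## Choices

### The Model

Time is divided into frames, such as the 20 ms between ISIS pulses. A *schedule* groups consecutive frames into runs. It specifies the number $n_t$ of events in frame $t$ and the number $b_t$ of bits that the link carries. A pause consists of frames with $n_t=0$. Each run has at most $N$ events, and they may fall in any bins.

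In each frame a *scheme* uses its stored state and the new events to produce a new state and a packet of $b_t$ bits. Its *memory* $M_t$ is the logarithm of the number of possible states after frame $t$. It is *lossless* if the state and the packets so far always determine the histograms of all runs so far. This is necessary for exact delivery, since two inputs that leave the same state and packets can never be told apart later.

Runs $1,\dots,r$ are *delivered* at frame $t$ if they have no later events and, for every input, the packets up to $t$ determine their histograms.

### The Backlog

A histogram is a vector of $K$ non-negative integers. The number of histograms with total $u$ is

$$S(u)=\binom{u+K-1}{K-1}=\prod_{i=1}^{K-1}\Big(1+\frac ui\Big).$$

The product defines $\varphi(u)=\log S(u)$ for all real $u\ge0$. This function is increasing and strictly concave, with $\varphi(0)=0$ and $\varphi(1)=\log K$.

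Let $c_t$ be the number of events in the current run before frame $t$, and write $v^+=\max(v,0)$. Define the *backlog* by $L_0=0$ and

$$L_t=\big(G_t(L_{t-1})-b_t\big)^+,\qquad G_t(L)=L+\varphi(z+n_t)-\varphi(z),\qquad z=\min\{c_t,\varphi^{-1}(L)\}.\tag{1}$$

The map $G_t$ is increasing. It equals $\varphi(\varphi^{-1}(L)+n_t)$ for $L\le\varphi(c_t)$, and $L$ plus a constant above that.

Let $L^{(r)}_t$ be the backlog when the events of all runs after run $r$ are deleted. Put $\lambda=\lceil\log(K+N)\rceil$.

**Theorem 1.** *Fix any schedule.*

*(a) Every lossless scheme has $M_t\ge L_t$ for all $t$. It cannot deliver runs $1,\dots,r$ at frame $t$ unless $L^{(r)}_t=0$. This holds even if it knows the schedule in advance.*

*(b) The trimming scheme, given $5\lambda+2$ extra bits in each packet, is lossless and has $M_t\le L_t+\lambda+2$ for all $t$. For every $r$, it delivers runs $1,\dots,r$ as soon as their events have ended and $L^{(r)}_t=0$. It uses no knowledge of future frames.*

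## Components of the New Scheme

The layout is shown in Fig. 1. The DAE keeps a stock of unsent counts, and in each frame it may send any of them. A larger stock offers more choice, so it contains a selection with a shorter description. The scheme chooses counts that form a word in a codebook shared with the host.

### The Codebook

Write $y\le h$ if $y_i\le h_i$ in every bin, and $|y|$ for the total of $y$.

**Lemma 1.** *For integers $0\le d'<d$ there is a set $C(d,d')$ of histograms of total $d-d'$ such that every histogram $h$ of total $d$ has some $y\in C(d,d')$ with $y\le h$, and*

$$|C(d,d')|\le eKd(K+d)\,\frac{S(d)}{S(d')}.$$

*Proof.* Put $s=d-d'$, and let $h$ have any probability distribution on the histograms of total $d$. We first find $y$ of total $s$ with

$$\Pr[y\le h]\ \ge\ p:=\frac{S(d')}{eKs\,S(d)}.\tag{2}$$

Build $y$ in stages, starting from zero. At each stage, condition on $y\le h$. The remainder $v=h-y$ has total $u=d-|y|$, and $w=s-|y|\ge1$ counts are still to be chosen. Pick a bin $i$ with $\mathbb E v_i\ge u/K$.

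If $\Pr[v_i\ge w]\ge1/(Ks)$, add $w$ to $y_i$ and stop. Otherwise, since $\mathbb Ev_i=\sum_{j=1}^u\Pr[v_i\ge j]$,

$$\sum_{j=1}^{w-1}\Pr[v_i\ge j]>\frac uK-\frac u{Ks}=\Big(1-\frac1s\Big)\sum_{j=1}^{u}\frac{S(u-j)}{S(u)}.$$

The equality uses $\sum_{j=1}^uS(u-j)=\binom{u+K-1}{K}=uS(u)/K$. Hence some $j$ with $1\le j<w$ has

$$\Pr[v_i\ge j]\ge\Big(1-\frac1s\Big)\frac{S(u-j)}{S(u)}.$$

Add this $j$ to $y_i$ and continue.

At most $s-1$ stages precede the last. When their conditional probabilities are multiplied, the ratios of $S$ telescope to at least $S(d')/S(d)$, and the factors $1-1/s$ multiply to at least $1/e$. The last stage contributes at least $1/(Ks)$. This proves (2).

Now use the standard greedy covering argument [16]. Apply (2) to the uniform distribution on the histograms not yet covered, add $y$ to the codebook and repeat. Each word covers at least a fraction $p$ of what remains, so $(1+\ln S(d))/p$ words suffice. Finally $s\le d$, and $1+\ln S(d)\le K+d$ because $S(d)\le2^{K+d-1}$. ∎

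### The Frame Cycle

The DAE holds a *residual* histogram $h$ for the current run, whose total is $d$. It also holds a first-in first-out queue $Q$ of bits from earlier runs. Both start empty. Each frame has four steps.

1. **Close.** If the frame starts a new run, write the rank of $h$ among the histograms of total $d$ in $\lfloor\varphi(d)\rfloor+1$ bits. Put one of these bits in the packet header, append the rest to $Q$ and set $h=0$.
2. **Count.** Add the frame's events to $h$.
3. **Drain.** Send and remove the first $\min(|Q|,b_t)$ bits of $Q$. Let $\beta$ be the unused part of $b_t$.
4. **Trim.** If $\beta>0$ and $d>0$, put $d'=\lfloor\varphi^{-1}((\varphi(d)-\beta)^+)\rfloor$. Find $y\in C(d,d')$ with $y\le h$, send its index and replace $h$ by $h-y$.

The header holds $n_t$, a new-run flag and the bit from step 1, which makes $\lambda+2$ bits. Rounding in step 4 changes $\varphi$ by at most $\varphi(1)$, so $\varphi(d)-\varphi(d')\le\beta+\log K$. Lemma 1 and the inequality $K^2N\le\frac4{27}(K+N)^3$ give

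$$|C(d,d')|\le2^\beta eK^2N(K+N)\le2^{\beta+4\lambda}.$$

The packet therefore fits in $b_t+5\lambda+2$ bits, and it is padded to that length.

### The Host Program

The numbers $d$, $d'$ and $|Q|$ depend only on the schedule so far. The host learns this from the headers and packet lengths, so it can parse every packet. The histogram of a run is the sum of its codewords and its final residual, so the scheme is lossless.

### The Memory and Delivery Guarantees

*Proof of Theorem 1(b).* Put $P=|Q|+\varphi(d)$. Step 1 does not increase $P$.

Just before step 2 we have $d\le c_t$, and either $Q$ is empty or $d=c_t$. This is because $Q$ grows only at the start of a run, and trimming occurs only when $Q$ is empty. In both cases $d=\min\{c_t,\varphi^{-1}(P)\}$. Step 2 therefore changes $P$ to $G_t(P)$.

Steps 3 and 4 reduce this to at most $(G_t(P)-b_t)^+$. Since $G_t$ is increasing, induction gives $P\le L_t$ after frame $t$.

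The state is stored as $d$ in $\lambda$ bits, then the rank of $h$, then $Q$, then a single 1 followed by zero padding. At most $L_t+\lambda+2$ bits are needed.

For delivery, compare the actual schedule with the one in which events after run $r$ are deleted. The two executions agree until run $r$ is closed. From then on the unsent bits of runs $1,\dots,r$ are at the head of $Q$, and they leave at the same times in both. In the second execution $L^{(r)}_t=0$ forces $P=0$, so nothing from these runs remains unsent. ∎

### The Banked Version

The codebooks of Lemma 1 are exponentially large, and $M_t$ counts neither them nor working space. The next result removes this objection for large $K$.

**Theorem 2.** *Suppose that $N$, $b_t$ and $L_t$ are $O(K)$. With $o(K)$ extra bits per packet, the scheme can be run in $K(\log K)^{O(1)}$ operations per frame and with the same delivery times. Apart from the outgoing packet, it uses $\max_t(L_t+b_t)+o(K)$ bits in all, including tables, input buffer and working space.*

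*Proof.* Let $k=\lfloor\sqrt{\log K}\rfloor$. Divide the bins into $J=\lceil K/k\rceil$ banks of $k$ bins, padding the last with empty bins. Put $\Delta=K(\log k)/k=o(K)$. Let $\varphi_k$ be the function $\varphi$ for $k$ bins, and let $\psi(u)=J\varphi_k(u/J)$. For large $K$ we have $(k-1)J\le K-1$, so

$$\psi'(u)=\log e\sum_{i=1}^{k-1}\frac J{u+iJ}\le\log e\sum_{l=1}^{(k-1)J}\frac1{u+l}\le\varphi'(u).\tag{3}$$

*Storage.* Store bank $j$ as its total $d_j$, in a prefix code of length $O(\log(d_j+2))$, followed by its rank. By Jensen's inequality and (3), this takes at most $\varphi(d)+O(\Delta)$ bits. In step 1, pad the string to this length, queue $\lfloor\varphi(d)\rfloor$ of its bits and put the rest in the header.

*Trimming.* Choose an integer level $\ell\ge0$ and targets $d_j'\in\{\min(d_j,\ell),\min(d_j,\ell+1)\}$ that sum to $d'$. Put $s_j=d_j-d_j'$. Then $\ell+1\ge d'/J$, and $d_j'\ge\ell$ whenever $s_j>0$. Concavity gives

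$$\varphi_k(d_j)-\varphi_k(d_j')\le\varphi_k(\ell+s_j)-\varphi_k(\ell)\le\varphi_k(d'/J+s_j)-\varphi_k(d'/J)+\log k.$$

By Jensen's inequality the sum over $j$ is at most $\psi(d)-\psi(d')+J\log k$. By (3) this is at most $\varphi(d)-\varphi(d')+O(\Delta)$.

Every bank sends $d_j$ and $d'_j$, at a total cost of $O(\Delta)$. A bank with $d_j\le k^2$ is trimmed with the $k$ bin codebook of Lemma 1, whose overhead is $O(\log k)$ bits. A fuller bank removes any $s_j$ of its counts and sends their rank, in at most $k\log(1+d_j)$ bits. As $\log(1+u)/u$ is decreasing, the fuller banks together cost at most $N\log(1+k^2)/k=O(\Delta)$.

*Tables and work.* There are $2^{O(k\log k)}=K^{o(1)}$ bank contents with total at most $k^2$. All the codebooks and look-up tables can thus be built and stored in $K^{o(1)}$ time and space. Enumerative coding [9] ranks or unranks any bank in $(\log K)^{O(1)}$ operations.

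Keep the queue and the banks in one circular buffer, which each pass rewrites one bank at a time. Merge the events in sorted batches of $K/\log^2K$, and find $\ell$ by bisection. This takes $O(\log^2K)$ passes. The buffer never holds more than $G_t(L_{t-1})+O(\Delta)\le L_t+b_t+O(\Delta)$ bits. ∎

If frames are sized or grouped to contain about $K/\sqrt k$ events, the extra link cost per event tends to zero and the work per event is polylogarithmic.

## Limits on Any Scheme

### Worst Case Input

The next lemma is a real-parameter form of Macaulay's theorem [17] and is not new. A proof is included, using slicing in the manner of Frankl's proof of the Kruskal–Katona theorem [18].

**Lemma 2.** *Let $X$ be a set of $S(u)$ histograms with a common total, where $u\ge0$ is real. Adding one event in every possible way produces at least $S(u+1)$ histograms.*

*Proof.* Drop the last bin. Then $X\subset\mathbb Z^q$ with $q=K-1$, and the enlarged set is $X^*=X+\{0,e_1,\dots,e_q\}$, where the $e_i$ are the unit vectors.

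For $u\ge-1$ put $f_q(u)=\binom{u+q}{q}$. Define $\gamma_q$ on $[0,\infty)$ by $\gamma_q(f_q(u))=f_{q-1}(u+1)$. By Pascal's rule it is enough to prove, for every finite non-empty $X\subset\mathbb Z^q$, that

$$|X^*|\ge|X|+\gamma_q(|X|).$$

The function $\gamma_q$ is concave, because its slope at $f_q(u)$ is

$$q\sum_{i=2}^q\frac1{u+i}\Big/\sum_{i=1}^q\frac{u+1}{u+i},$$

which does not increase with $u$.

For $q=1$ we have $\gamma_1=1$ and the claim is clear. Use induction on $q$, and then on $a=|X|=f_q(u)$. Let $X_0$ be the slice of $X$ with the smallest last coordinate, and let $a_0=|X_0|$. The same slice of $X^*$ has at least $a_0+\gamma_{q-1}(a_0)$ points. The part of $X^*$ above that slice contains both $X+e_q$ and $(X\setminus X_0)^*$.

If $a_0\ge f_{q-1}(u)$, the lowest slice of $X^*$ has at least $f_{q-1}(u+1)=\gamma_q(a)$ points. Together with $X+e_q$ this proves the claim.

Otherwise $a_0<f_{q-1}(u)\le a$, and induction gives

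$$|X^*|-a\ge\gamma_{q-1}(a_0)+\gamma_q(a-a_0).$$

The right side is concave in $a_0\in[0,f_{q-1}(u)]$. At the left endpoint it is at least $\gamma_q(a)$. At the right endpoint it equals $f_{q-2}(u+1)+f_{q-1}(u)=\gamma_q(a)$. ∎

*Proof of Theorem 1(a).* For a sequence of $t$ packets, let $U_t$ be the set of lists of run histograms arising from inputs that produce those packets. We choose packets one at a time so that $|U_t|\ge2^{L_t}$, starting from $|U_0|=1$.

Let $L=\log|U_{t-1}|\ge L_{t-1}$ and $z=\min\{c_t,\varphi^{-1}(L)\}$. Group the members of $U_{t-1}$ by the histograms of the runs before the one containing frame $t$. Each group is a set of histograms of total $c_t$ with at most $2^L$ members. Its size is therefore $S(u)$ for some $u\le z$.

Add $n_t$ events in every possible way. By repeated use of Lemma 2 and the concavity of $\varphi$, each group grows by a factor of at least

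$$S(u+n_t)/S(u)\ge S(z+n_t)/S(z).$$

Different groups remain disjoint, so there are now at least $2^{G_t(L)}\ge2^{G_t(L_{t-1})}$ lists. Each is consistent with at least one of the $2^{b_t}$ possible next packets. Some packet is therefore consistent with at least $\max\{1,2^{G_t(L_{t-1})-b_t}\}=2^{L_t}$ lists.

A lossless scheme needs a different state for each member of $U_t$, so $M_t\ge L_t$.

For delivery, put all events after run $r$ in one fixed bin. The same argument gives packets consistent with at least $2^{L^{(r)}_t}$ lists for runs $1,\dots,r$. Delivery requires that there be only one. ∎

The proof allows the DAE to consult all its earlier packets, so a return channel from the host does not help.

### Random Input

One might hope to do better by hashing, by averaging the link load or by accepting rare errors. To rule this out, let

$$g(x)=(1+x)\log(1+x)-x\log x,\qquad g'(x)=\log(1+1/x).$$

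This is the entropy of the geometric distribution on $\{0,1,\dots\}$ with mean $x$. No distribution on that set with the same mean has greater entropy.

For $0\le x<x'$, let $Y_{x,x'}$ be zero with probability $x/x'$ and otherwise geometric with mean $x'$. Such mixtures are familiar from the information theory of queues [19]. Other entropy inequalities built around the geometric distribution are discussed in [20].

**Lemma 3.** *Let $Z$ be a non-negative integer random variable with finite mean, independent of $Y=Y_{x,x'}$. Put $\mu=g'(x')/g'(x)<1$, with $\mu=0$ if $x=0$. Then*

$$H(Z+Y)\ge g(x')+\mu\,(H(Z)-g(x)).$$

*Proof.* For $x=0$ this says $H(Z+Y)\ge H(Y)$, so take $x>0$. Let $H_2$ be the binary entropy function and $p_w=\Pr[Z=w\mid Z\ge w]$. The chain rule gives $H(Z)=\sum_w\Pr[Z\ge w]H_2(p_w)$, and likewise for $Z+Y$. Put $\alpha=\Pr[Y=0]=(1+x)/(1+x')$.

Split the event $Z+Y\ge w$ into two parts:

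- Given $Z\ge w$, the probability that $Z+Y=w$ is $\alpha p_w$.
- Given $Z<w\le Z+Y$, it is $1/(1+x')$, since the geometric distribution is memoryless.

The probabilities of the second part sum over $w$ to $\mathbb EY=x'-x$. Concavity of $H_2$ therefore gives

$$H(Z+Y)-\mu H(Z)\ge(x'-x)H_2\Big(\frac1{1+x'}\Big)+\mathbb E\,\chi(p_Z),\qquad\chi(p)=\frac{H_2(\alpha p)-\mu H_2(p)}p.$$

Now $p^2\chi'(p)=\log(1-\alpha p)-\mu\log(1-p)$. This expression vanishes at $p=0$ and at $p^*=1/(1+x)$. Its derivative has the sign of the increasing function $\mu-\alpha+\alpha(1-\mu)p$. The expression is thus negative on $(0,p^*)$ and positive on $(p^*,1)$, so $\chi$ is least at $p^*$. Substituting $\chi(p^*)$ and using $(1+v)H_2(1/(1+v))=g(v)$ gives the lower bound $g(x')-\mu g(x)$. ∎

Let $\tilde L_t$ be the backlog (1) computed with $\Phi(u)=Kg(u/K)$ in place of $\varphi$.

**Theorem 3.** *For every schedule there is a random input, independent between bins and frames and with mean total $n_t$ in frame $t$, with the following property. Let a scheme use a random seed shared with the host, and prefix-free packets of mean length at most $b_t$. Suppose that after frame $t$ the histograms of the $r$ runs so far can be recovered from the seed, packets and state with error probability at most $\varepsilon$. Then the entropy of the state is at least*

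$$\tilde L_t-1-\varepsilon r\,\Phi(N/\varepsilon).$$

For bounded $r$ and $N/K$, the last term divided by $K$ tends to zero with $\varepsilon$.

*Proof.* Let $z=\min\{c_t,\Phi^{-1}(\tilde L_{t-1})\}$. In frame $t$ give each bin an independent copy of $Y_{x,x'}$, with $x=z/K$ and $x'=(z+n_t)/K$. If $n_t=0$, add nothing and take $\mu=1$ below.

Let $D_t$ be the entropy of all the histograms after frame $t$, given the seed and the packets so far. We show by induction that $D_t\ge\tilde L_t$.

Let $Z$ be the current histogram before frame $t$, and $Y$ the vector of new counts. Let $V$ consist of the seed, the earlier packets and the histograms of earlier runs. Then $\eta=H(Z\mid V)\le\min\{D_{t-1},\Phi(c_t)\}$. Since $\Phi(z)=\min\{\tilde L_{t-1},\Phi(c_t)\}$, the induction hypothesis gives

$$\eta-\Phi(z)\le D_{t-1}-\tilde L_{t-1},$$

and the right side is non-negative. Apply Lemma 3 bin by bin, by the usual chain rule argument [21]:

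$$H(Z+Y\mid V)\ge\sum_iH(Z_i+Y_i\mid Z_1,\dots,Z_{i-1},V)\ge\Phi(z+n_t)+\mu(\eta-\Phi(z)).$$

Before packet $t$ is seen, the conditional entropy of all the histograms is $D_{t-1}-\eta+H(Z+Y\mid V)$. This is at least

$$D_{t-1}+\Phi(z+n_t)-\Phi(z)-(1-\mu)(\eta-\Phi(z))\ \ge\ \tilde L_{t-1}+\Phi(z+n_t)-\Phi(z).$$

The packet removes at most $b_t$ bits of entropy, and $D_t\ge0$. Hence $D_t\ge\tilde L_t$.

Finally let $\delta\le\varepsilon$ be the error probability. Given an error, each run has mean total at most $N/\delta$, and so has entropy at most $\Phi(N/\delta)$. Conditioning on whether an error occurs gives $D_t\le H(\text{state})+1+\delta r\Phi(N/\delta)$. The last term increases with $\delta$ because $\Phi$ is concave, and it is absent if $\delta=0$. ∎

## Run Turnaround

### The Shortest Pause

Suppose that each collecting frame has $n$ events and every frame carries $b>0$ bits. If $b\ge\varphi(n)$ the backlog is always zero, so assume $b<\varphi(n)$. Let $u_*$ solve $\varphi(u_*+n)-\varphi(u_*)=b$, and put

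$$A=\varphi(u_*),\qquad B=\max_{j=0,1,2,\dots}\big(\varphi(jn)-jb\big).$$

**Theorem 4.** *Take two or more runs, each with at least $F$ collecting frames, separated by pauses of $\theta\ge0$ frames. As $F\to\infty$, the backlog after the last event of each run tends to $A$, and*

$$\sup_tL_t\ \to\ A+(B-\theta b)^+.$$

*Proof.* Put $T(L)=\varphi(\varphi^{-1}(L)+n)-b$. This map is positive, continuous and increasing, and $T(L)-L$ is strictly decreasing with its zero at $A$. Its iterates therefore move monotonically to $A$, uniformly for bounded starting values.

Let a run start with backlog $a$, and let $\Lambda_j$ be the backlog after $j$ of its frames. In (1), $z=jn$ as long as $\Lambda_j\ge\varphi(jn)$. Thus

$$\Lambda_j=a+\varphi(jn)-jb\qquad\text{for }j\le\lceil a/b\rceil.\tag{4}$$

From $j=\lceil a/b\rceil$ onwards we have $\Lambda_j\le\varphi(jn)$ and $\Lambda_{j+1}=T(\Lambda_j)$. So $\Lambda_j\le\max(A,a+B)$ throughout, and $\Lambda_j\to A$. Also $z\le c_t$ always, so concavity gives $\Lambda_j\ge a+\varphi(jn)-jb$ for every $j$. The peak in a long run therefore tends to $\max(A,a+B)$.

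Given $\varepsilon>0$, choose $F$ so that any run starting with $a\le A+\varepsilon$ ends within $\varepsilon$ of $A$. By induction every run does so, and every run after the first starts within $\varepsilon$ of $(A-\theta b)^+$. The first run has $\Lambda_j=T^j(0)\le A$, which shows that $B\le A$. The limiting peak is thus $\max\{A,(A-\theta b)^++B\}=A+(B-\theta b)^+$. ∎

Apart from rounding and the overheads in Theorem 1(b), this settles the turnaround of long runs for a DAE with $M$ bits of memory:

| Memory | Shortest pause between runs |
|---|---|
| $M<A$ | Long runs are impossible |
| $A<M<A+B$ | $(A+B-M)/b$ frames |
| $M>A+B$ | None |

A run is delivered $A/b$ frames after its last event, however long it lasted. Extra memory cannot shorten this delay.

### Large Histograms

Comparing the sum for $\varphi'$ with integrals, and then integrating, gives

$$\log\frac{u+K}{u+1}\le\varphi'(u)\le g'(u/K),\qquad 0\le\Phi(u)-\varphi(u)\le g(u).\tag{5}$$

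Let $K\to\infty$ with $n/K\to0$ and $b/n=R$. By (5), $u_*/K$ tends to the solution of $g'(x)=R$, and $B/K$ tends to $\max_s(g(s)-Rs)$. Therefore

$$x=\frac1{2^R-1},\qquad\frac AK\to g(x)=Rx+\log(1+x),\qquad\frac BK\to\log(1+x).\tag{6}$$

The proof of Theorem 4 applies equally to $\Phi$ and gives the same limits. By Theorem 3 they also hold as lower bounds for randomised schemes with vanishing error probability.

The table gives the link cost of continuous collection in bits per event, with $m=g(x)$ bits of memory per bin. Event mode and short counters use 27 bit addresses. A batch of at most $xK$ events fits in this memory.

| $m$ | Event mode | Short counters | Ideal batch compression, $g(x)/x$ | Trimming, $g'(x)$ |
|---|---|---|---|---|
| 1 | 27 | 13.5 | 3.40 | 2.14 |
| 2 | 27 | 6.75 | 2 | 1 |
| 4 | 27 | 1.69 | 0.742 | 0.245 |
| 8 | 27 | 0.105 | 0.085 | 0.0153 |

For large $m$ the optimal cost is asymptotic to $(e\log e)2^{-m}\approx3.92\cdot2^{-m}$. Short counters exceed it by a factor of order $\log K$. Ideal batch compression exceeds it by a factor of at least $m\ln2$, because $xg'(x)\le\log e$.

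### Runs of Finite Length

**Corollary.** *Suppose that every frame has at most $n$ events and carries $b$ bits. Choose $0<\rho<b/n$, and put $x=1/(2^\rho-1)$, $A'=Kg(x)$ and $B'=K\log(1+x)$. Suppose that every run lasts at least $\lceil A'/b\rceil+\lceil B'/(b-\rho n)\rceil$ frames. Then, with no pauses, $L_t\le A'+B'$ always, and $L_t\le A'$ at the end of every run.*

*Proof.* Let a run start with backlog $a\le A'$. As in (4), for $j\le\lceil a/b\rceil$ its backlog is at most $(a+\Phi(jn)-\rho jn)^+\le A'+B'$. After that, $z=\varphi^{-1}(L)$ in (1). If $L\ge A'$, then (5) gives $z\ge Kx$ and $G_t(L)\le L+\rho n$. The backlog thus falls by at least $b-\rho n$ per frame until it is at most $A'$. It stays there because $G_t$ is increasing. Induction over the runs completes the proof. ∎

Only $O(K)$ events per run are needed for any fixed $\rho<R$. The banked version therefore also approaches the limits (6).

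### An ENGIN-X Sized Example

Take the 500 MB data set, 23 MB/s link, 20 ms frames and one minute runs quoted in [1], reading its units as megabytes. Assume four bytes per bin, so that $K=1.25\times10^8$. For illustration, take $n=10^6$.

The link carries $3.68\times10^6$ bits per frame. Here $\lambda=32$, so the overhead of Theorem 1(b) takes 162 of them. The corollary with $\rho=3.6$ gives $A'<5.60\times10^7$ and $B'<1.56\times10^7$ bits, for all runs of at least 211 frames.

| Scheme | Data held | Pause | Delivery delay |
|---|---|---|---|
| Stop and read [1] | 500 MB | 21.7 s | 21.7 s |
| Double buffering | 1000 MB | None | 21.7 s |
| Ideal batch compression, with the shortest sustainable batch of 30 frames | Over 13 MB | None | About 0.6 s |
| Trimming | Under 9 MB | None | At most 0.32 s |

Event mode cannot keep up on this link. It would need 7.3 times the capacity, or 2.3 times if each frame were compressed ideally.

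In the other direction, take $b=3.68\times10^6$. Then (5) gives $u_*\ge(K-1)/(2^{3.68}-1)-n-1>0.0766K$, and so $A>0.398K$. The term $j=10$ gives $B>0.117K$. By Theorems 1(a) and 4, every lossless scheme for sufficiently long runs without pauses needs more than 8 MB.

## Future Developments

The main practical task is to find good codebooks at instrument scale. The overheads of Theorem 2 vanish slowly, so it does not show that the figures of the example can be reached with tables of a practical size.

The limits apply to schemes that must handle arbitrary count patterns. A scheme tailored to Poisson counts with known intensities may need less memory, and its optimum is not determined here.

Finally, only histograms are preserved. Any timing information needed later, such as the phase of a stroboscopic cycle, must be included in the bin label or marked by a run boundary.

## Figures

```
                DAE                   Link                 Host

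events --> [ residual h ] ---- codeword index ----> [ running total of ]
                 |             (unused capacity)    [ the current run  ]
                 | rank of h, when
                 | the run closes
                 v
           [  queue Q   ] ------ queued bits -----> [ final residuals  ]
                                 (sent first)       [ of earlier runs  ]
```

**Fig. 1** Data flow in the trimming scheme
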